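# Quadratic functions CCZ-equivalent to a Gold function: a proof by comparing two coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracken, Byrne, McGuire and Nebe proved that a quadratic function is CCZ-equivalent to a Gold APN function only if it is EA-equivalent to it. We give a short, self-contained proof, valid in every dimension, that uses no group theory and no codes. We write down the indicator function of the sums of two distinct points on the Gold graph, and read off two coefficients of its second derivatives.

## 1. Introduction

Let $K=\mathbb F_{2^n}$. The words *linear*, *affine* and *subspace* refer to $\mathbb F_2$. Write $D_ah(x)=h(x+a)+h(x)$.

A function $f:K\to K$ is *quadratic* if every $D_af$ is affine. It is *APN* if $D_af$ is two-to-one for every $a\ne0$. Equivalently, $f$ is APN if different two-element subsets of its graph $G_f=\{(x,f(x)):x\in K\}$ have different sums.

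Functions $f$ and $g$ are *CCZ-equivalent* if $\Phi(G_f)=G_g$ for some affine permutation $\Phi$ of $K^2$. They are *EA-equivalent* if $g\circ A=M\circ f+C$, where $A$ is an affine permutation, $M$ is a linear permutation and $C$ is affine. This says that $\Phi$ can be chosen of the form
$$\Phi(x,y)=(A(x),\,M(y)+C(x)).\tag{1}$$
An affine permutation of $K^2$ has this form exactly when its linear part preserves the *vertical subspace* $Z=\{0\}\times K$.

**Theorem.** *Let $n\geq1$, let $q=2^r$ with $\gcd(r,n)=1$, and let $g(x)=x^{q+1}$. A quadratic function $f:K\to K$ is CCZ-equivalent to $g$ if and only if it is EA-equivalent to $g$. Moreover, if $n\ge4$, every affine permutation taking $G_f$ to $G_g$ has the form (1).*

### Previous proofs

The first assertion is the main theorem of Bracken, Byrne, McGuire and Nebe [1]. Their proof uses Berger's determination of the automorphism group of the code of $g$, which rests on the classification of finite simple groups.

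Yoshiara [2] proved Edel's conjecture that any two CCZ-equivalent quadratic APN functions are EA-equivalent. His fifteen-page paper avoids the classification. It applies Sylow's theorem to translation groups inside an automorphism group, and then analyses the resulting configuration. Dempwolff and Edel [3] developed a general theory of these translation groups. The second assertion of the Theorem also follows from [2] and [3, Theorem 4.10]; see [4, Lemma 2.4]. All proofs of the Theorem that I know go through automorphism groups.

### What is new

The contribution is the proof, which is entirely contained in Section 2. It shows directly that the given CCZ-equivalence preserves $Z$ when $n\ge4$. It needs only linear algebra and the basic properties of finite fields, and it treats odd and even $n$ together.

The ingredients have the following sources.

- The function $\gamma_f$ below is due to Carlet, Charpin and Zinoviev [5]. Its shape for quadratic APN functions, and its trace formula for Gold functions, are known; see Gorodilova [6]. We rederive both.
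- Studying subspaces on which second derivatives vanish goes back to Dillon's criterion for Maiorana–McFarland bent functions; see [7].
- Recognising $Z$ from the difference table is the standard argument for planar functions. It is used for certain APN functions in characteristic 3 in [8].

An appendix, not needed for the Theorem, shortens the group-theoretic route to Yoshiara's more general result.

## 2. Proof of the Theorem

EA-equivalence implies CCZ-equivalence by (1). For the converse, let $f$ be quadratic and let $\Phi(G_f)=G_g$, where $\Phi$ is an affine permutation with linear part $L$.

For $x\in K$ and $i\in\mathbb Z/n$, put $x_i=x^{q^i}$. Since $\gcd(r,n)=1$, these are $x,x^2,x^4,\dots,x^{2^{n-1}}$ in some order. We use two standard consequences.

- The linear map $t\mapsto t^q+t$ has kernel $\mathbb F_2$. Its image is therefore the kernel of the trace $\operatorname{Tr}(x)=\sum_i x_i$.
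- The squarefree monomials in $x_0,\dots,x_{n-1},y_0,\dots,y_{n-1}$ are the functions $x^ky^l$ with $0\le k,l<2^n$. They are linearly independent over $K$, so we may compare their coefficients.

For $x\neq0$ we have
$$g(tx+x)+g(tx)=x^{q+1}(t^q+t+1).\tag{2}$$
Thus $g$ is APN. Since $\Phi(p)+\Phi(p')=L(p+p')$, so is $f$.

Steps 1–3 treat $n\ge4$, and Step 4 treats $n\le3$.

### Step 1. Sums of two points of a graph

For $h\in\{f,g\}$, let $\gamma_h:K^2\to\mathbb F_2$ be the indicator function of the set of sums of two distinct points of $G_h$. Thus $\gamma_h(x,y)=1$ exactly when $x\ne0$ and $y$ is in the image of $D_xh$. Clearly $\gamma_f=\gamma_g\circ L$.

For $x\ne0$, the map $D_xf$ is affine and two-to-one, so its image is an affine hyperplane. Hence $y\mapsto\gamma_f(x,y)$ is affine. This also holds for $x=0$, where the function is zero. So $D_uD_v\gamma_f=0$ for all $u,v\in Z$. Putting $W=L(Z)$, we get
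$$D_uD_v\gamma_g=0\qquad\text{for all }u,v\in W.\tag{3}$$

### Step 2. A formula for $\gamma_g$

Let $x\neq0$. By (2), $\gamma_g(x,y)=1$ exactly when $\operatorname{Tr}(y/x^{q+1})=\operatorname{Tr}(1)$. That is,
$$\gamma_g(x,y)=\operatorname{Tr}\Big(\frac{y}{x_0x_1}\Big)+n+1 .$$
Since $x_0x_1\cdots x_{n-1}=x^{2^n-1}=1$, this becomes
$$\gamma_g(x,y)=\sum_{i\in\mathbb Z/n}y_i\prod_{j\ne i,\,i+1}x_j\;+\;(n+1)\prod_{j}x_j.\tag{4}$$
Formula (4) also holds for $x=0$, where both sides vanish.

### Step 3. Two coefficients

Suppose that $W$ contains a vector $u=(a,b)$ with $a\neq0$. Let $v=(c,d)$ be any vector of $W$. Because $(x+a)_i=x_i+a_i$, derivatives of (4) expand into squarefree monomials. By (3), all coefficients of $D_uD_v\gamma_g$ vanish.

*The coefficient of $y_0x_4\cdots x_{n-1}$.* (For $n=4$ this monomial is $y_0$.) Only the term $y_0x_2x_3\cdots x_{n-1}$ of (4) involves $y_0$. It gives
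$$0=(a_2+c_2)(a_3+c_3)+a_2a_3+c_2c_3=(ac^q+a^qc)^{q^2}.$$
So $(c/a)^q=c/a$, and therefore $c\in\{0,a\}$.

*The coefficient of $x_3\cdots x_{n-1}$, when $c=0$.* In this case
$$D_v\gamma_g=\sum_i d_i\prod_{j\ne i,\,i+1}x_j .$$
The $i$-th product contains $x_3\cdots x_{n-1}$ only if $\{i,i+1\}\subseteq\{0,1,2\}$. As $n\ge4$, this means $i=0$ or $i=1$. These two terms add up to $(d_0x_2+d_1x_0)\,x_3\cdots x_{n-1}$. Applying $D_u$ and writing $d=ta^{q+1}$, we obtain
$$0=d_0a_2+d_1a_0=a^{q^2+q+1}(t+t^q).$$
Therefore $d\in\{0,a^{q+1}\}$.

We have shown that the linear map $W\to K$, $(c,d)\mapsto c$, has at most two elements in its image and at most two in its kernel. Hence $|W|\le4$, whereas $|W|=2^n\geq16$.

This contradiction shows that $W\subseteq Z$. So $L(Z)=Z$, and $\Phi$ has the form (1). This proves both assertions for $n\ge4$.

### Step 4. The case $n\le3$

For $h\in\{f,g\}$, the expression $h(x+y)+h(x)+h(y)+h(0)$ is bilinear and alternating. It therefore defines a linear map $B_h:\Lambda^2K\to K$, where the exterior square is taken over $\mathbb F_2$. Since $h$ is APN, $B_h(x\wedge y)\neq0$ whenever $x\wedge y\ne0$.

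In dimension at most 3, every element of $\Lambda^2K$ has the form $x\wedge y$. So $B_f$ and $B_g$ are both injective, and $B_g=M\circ B_f$ for some linear permutation $M$ of $K$. This equation says that $g+M\circ f$ is affine, so $f$ and $g$ are EA-equivalent. $\qquad\blacksquare$

## 3. Remarks

1. Steps 1–3 use only one property of $f$: the image of each $D_xf$ with $x\ne0$ is an affine hyperplane. For $n\ge4$, the Theorem therefore holds for all functions with this property, often called *crooked*, with no assumption on their degree.

2. The second assertion of the Theorem fails for $n=3$. On $\mathbb F_8$ the quadratic functions $x^3$ and $x^5$ are mutually inverse, so $(x,y)\mapsto(y,x)$ exchanges their graphs.

## Appendix. Two arbitrary quadratic APN functions

If one allows Sylow's theorem, the general result also has a short proof. The opening reduction follows Yoshiara's strategy [2]. The rest is a direct degree argument showing that two translation groups with a common nontrivial element coincide; compare [3].

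**Theorem (Yoshiara).** *CCZ-equivalent quadratic APN functions $f,h:\mathbb F_2^n\to\mathbb F_2^n$ are EA-equivalent.*

*Proof.* Step 4 applies to any two quadratic APN functions, so assume $n\ge4$. Let $C_f$ be the space of Boolean functions spanned by the affine functions and the coordinates of $f$, and define $C_h$ likewise. A CCZ-equivalence $\Phi$ defines a permutation $P$ by $\Phi(x,f(x))=(P(x),h(P(x)))$, and then $C_h\circ P=C_f$.

*Reduction.* Let $T$ be the group of translations of $\mathbb F_2^n$. Since $f$ and $h$ are quadratic, the permutation group $\Gamma=\{\sigma:C_f\circ\sigma=C_f\}$ contains $T$ and $P^{-1}TP$. By Sylow's theorem, after replacing $P$ by $P\sigma$ for some $\sigma\in\Gamma$, both lie in one 2-group. Take a nontrivial central element of that 2-group. A permutation commuting with all translations is a translation, so this element lies in $T\cap P^{-1}TP$. Hence $D_aP$ is constant for some $a\ne0$.

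*The permutation $P$ is affine.* The image of $D_af$ is an affine hyperplane, so exactly one nonzero linear form $\lambda$ makes $D_a(\lambda\circ f)$ constant. Put $\varphi=\lambda\circ f$. The coordinates of $P$ lie in $C_f$ and have constant derivative in direction $a$. Therefore
$$P(x)=A(x)+\varphi(x)e$$
for an affine map $A$ and a vector $e$. If $e=0$, then $P$ is affine, so suppose $e\ne0$. We have
$$h\circ P=h\circ A+\varphi\,\ell,\qquad\text{where }\ \ell=(D_eh)\circ A=(D_eh)\circ P.$$
The first expression for $\ell$ shows that it is affine. The second shows that it has rank $n-1\ge3$. Choose affine coordinates $z_1,\dots,z_n$ on the domain so that $z_1,z_2,z_3$ are coordinates of $\ell$.

The coordinates of $h\circ P$ lie in $C_f$, so both $h\circ P$ and $h\circ A$ have degree at most 2. Hence so do $z_1\varphi$, $z_2\varphi$ and $z_3\varphi$. If the quadratic function $\varphi$ contained a monomial $z_iz_j$ with $i\neq j$, then $z_k\varphi$ would contain the cubic monomial $z_iz_jz_k$ for $k\in\{1,2,3\}\setminus\{i,j\}$. So $\varphi$ is affine, and hence so is $P$.

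*Conclusion.* Since $P$ is affine and $C_h\circ P=C_f$, the coordinates of $h\circ P$ and of $f$ span the same space modulo affine functions. Two $n$-tuples spanning the same space differ by an invertible matrix. Thus $h\circ P=M\circ f+C$ with $M$ invertible and $C$ affine. $\qquad\blacksquare$
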